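\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bV}{\mathbf V}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\title[Resolvent estimates for convex cylindrical ends]{Resolvent estimates on manifolds with convex asymptotically cylindrical ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christiansen and Datchev bounded the high energy resolvent on manifolds whose ends are warped products that widen to a cylinder at a definite rate, assuming that the interior trapping costs at most a power of the frequency. We prove the same bound without the warped product structure, when the principal curvatures of the cross sections are comparable. We also allow the interior trapping to cost a small exponential, and we reach the endpoint weights. For more general convex ends, with no condition on the ratios of the curvatures or on the rate, we prove a bound that is larger by one power of the frequency.

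The rate condition cannot be dropped. Without it, the optimal cutoff bound for warped products is $O(|z|^\alpha)$ for every $\alpha>0$. Our main tool is an estimate for repulsive matrix potentials on the half line which is uniform in the size of the matrices.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Resolvent estimates for manifolds with convex cylindrical ends}

A cylindrical end traps geodesics arbitrarily far out and gives the Laplacian infinitely many thresholds. The resolvent can therefore behave badly at high energy, and there may be infinitely many embedded eigenvalues \cite{cz,parn}. Christiansen and Datchev \cite{cd} found a class of manifolds for which, on the contrary, the cutoff resolvent is bounded. Their proof separates variables. It requires the metric to be a warped product $dr^2+F(r)g_Y$ not only on the cylinder, but also in the region where $F$ increases to its limit.

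Here we replace that structure by convexity. We consider Riemannian manifolds $(X,g)$ with an open subset $X_e$ such that $X\setminus X_e$ is compact and
\begin{equation}\label{e:end}
X_e=(0,\infty)_r\times Y,\qquad g|_{X_e}=dr^2+g_r,
\end{equation}
where $g_r$, $r\ge0$, is a smooth family of metrics on a compact manifold $Y$ without boundary. Our sharpest bound holds when there are a smooth function $\kappa(r)\ge0$ and a constant $K$ such that
\begin{gather}
\kappa(r) g_r\le \partial_rg_r\le K\kappa(r) g_r, \label{e:pinch}\\
\bar\kappa(r):=\int_r^\infty\kappa\le K(1+r)\kappa(r).\label{e:rate}
\end{gather}
The first condition says that the principal curvatures of each cross section are comparable to one another. The second is the analogue of \cite[(3.2)]{cd}. Before giving the general result, we state a special case.

\begin{ex}\label{ex:1}
Let $X$ be complete and without boundary. Suppose that, for some $R>0$, we have $\partial_rg_r>0$ on $[0,R)$ and $g_r=g_R$ on $[R,\infty)$, and that every maximally extended geodesic meets $X_e$. For instance, $X$ can be $\mathbb R^d$ with any metric of the form $dr^2+g_r$ in polar coordinates which is Euclidean near the origin, has strictly convex spheres up to some radius, and is a product beyond it.

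Conditions \eqref{e:pinch} and \eqref{e:rate} hold, after multiplying $\kappa$ by a constant, if $\partial_rg_r=\kappa(r)S_r$, where $S_r$ is any smooth family of positive definite tensors for $r\in[0,R]$ and $\kappa$ is nonincreasing near $R$.
\end{ex}

\begin{thm}\label{t:ex}
Let $(X,g)$ be as in Example \ref{ex:1}, and let $\chi\in C_c^\infty(X)$. Then
\begin{equation}\label{e:ex}
\|\chi(-\Delta-z)^{-1}\chi\|_{L^2(X)\to L^2(X)}\le C(\re z)^\alpha
\end{equation}
for $\re z$ sufficiently large and $\im z\ne0$, where we may take
\begin{enumerate}[\rm(a)]
\item $\alpha=0$, if \eqref{e:pinch} and \eqref{e:rate} hold;
\item $\alpha=1/2$, with no further assumption;
\item any $\alpha>0$, if $g_r=F(r)g_R$ for $r$ near $R$.
\end{enumerate}
\end{thm}

The exponent in (a) cannot be lowered, as is observed in \cite{cd}. In all cases the spectrum is absolutely continuous at high energy \cite[Theorem XIII.20]{rs}, so there are only finitely many embedded eigenvalues. A polynomial bound such as \eqref{e:ex} is also the input needed for the wave asymptotics of \cite{cdwave}.

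One would like to have $\alpha=0$ for every manifold in Example \ref{ex:1}. This is false even for surfaces of revolution, and (c) is optimal.

\begin{thm}\label{t:counter}
Let $\omega\colon[0,\infty)\to[1,\infty)$ be nondecreasing, with $\omega(t)=O(t^\alpha)$ as $t\to\infty$ for every $\alpha>0$. There is a smooth metric $dr^2+F(r)d\theta^2$ on $\mathbb R^2$, with $F=r^2$ near $0$, $F'>0$ on $(0,2)$, and $F=1$ on $[2,\infty)$, and there are $\chi\in C_c^\infty(\mathbb R^2)$ and $z_n\notin\mathbb R$, such that
\[
\re z_n\to\infty,\qquad \|\chi(-\Delta-z_n)^{-1}\chi\|/\omega(\re z_n)\to\infty .
\]
\end{thm}

This conflicts with \cite[Theorem 1.1]{cd}, which asserts $\alpha=0$ for all such $F$. The discrepancy comes from the remark after \cite[(3.2)]{cd}, according to which the rate condition is automatic for compactly supported profiles. In the notation used there, $\log(1-f)$ does tend to $-\infty$, but its derivative need not. The main theorem of that paper, \cite[Theorem 3.1]{cd}, assumes the rate condition and is unaffected. Applications needing only a polynomial bound, such as the finiteness of the number of eigenvalues in \cite{cdeig}, are restored for all $F$ by our results.

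Theorem \ref{t:ex} follows from Theorem \ref{t:main}, which covers asymptotically cylindrical ends, potentials and interior trapping, and which contains \cite[Theorem 3.1]{cd}. The closest earlier result without separation of variables is \cite{cdstar}, where the bound $O(|z|^{1/2})$ is proved for star-shaped Dirichlet waveguides by a Morawetz identity. Our proof of (b) builds on that method, which by itself does not give (a). Bounds with an arbitrarily small power loss, as in (c), were obtained by Christianson \cite{chr} for degenerate trapping on asymptotically Euclidean warped products, under a Gevrey-type assumption. The mechanism behind Theorem \ref{t:counter} is quantum reflection at a downward step, for which see \cite{gglt}.

We do not determine the best exponent for a general manifold in Example \ref{ex:1}. Our results show only that $\alpha=1/2$ always works and that $\alpha=0$ can fail.

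\subsection{Repulsive potentials on the half line}

When variables do not separate, the scalar potentials of \cite{cd} are replaced by matrices of arbitrarily large size, whose values at different points do not commute. Below, inequalities between Hermitian matrices are in the sense of quadratic forms, and resolvents have the Dirichlet condition at $r=0$.

\begin{thm}\label{t:half}
Let $K,\lambda\ge1$ and let $\Lambda\ge I$ be a Hermitian matrix. Let $\bV$ be a Hermitian matrix valued function, and $v\ge0$ and $\gamma$ real valued functions, all in $C^1([0,\infty))$, such that
\begin{gather}
-v'\le-\bV'\le-Kv'\Lambda^2,\qquad K^{-1}v\le-(1+r)v'\le K\lambda^2,\label{e:h1}\\
\bV\ge\lambda^2(K^{-1}\Lambda^2-K),\qquad K^{-1}\le\gamma\le K,\qquad r|\gamma'|\le K.\label{e:h2}
\end{gather}
Put $m=(1+r)^{-2}+(1+r)^{-1}\sqrt v$. There is $C$, depending only on $K$, such that
\[
\|m^{1/2}(-\partial_r^2+\bV-i\varepsilon\gamma)^{-1}m^{1/2}\|_{L^2\to L^2}\le C\qquad\text{for } 0<\varepsilon\le\lambda^2 .
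\]
\end{thm}

The basic case is $\Lambda=I$, $\gamma=1$, with $rv'$ bounded. Then the conditions involving $\lambda$ are met by taking $\lambda$ large, and any constant Hermitian matrix may be added to $\bV$. In particular the bound is uniform in the energy and in the position of the thresholds. The scalar prototype is \cite[Theorem 1.3]{cd}, which was extended to $\mathbb R^n$ in \cite{llst}.

The proof uses Mourre's differential inequality \cite{mourre,abg}, in the version for weakly conjugate operators \cite{bm,richard}. See \cite{royer} for dissipative operators and \cite{martin} for thresholds in waveguides. What is new is the conjugate operator, which we build from the Green functions of $-\partial_r^2+4^{-k}v$. It is adapted to $v$ at every scale, so no second derivative of $\bV$ is needed.

For smooth scalar potentials we can dispense with the rate condition at a small cost.

\begin{thm}\label{t:scalar}
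Let $\mu>0$ and $U$ be smooth real functions on $[0,\infty)$, constant on $[R,\infty)$, with $\mu'\ge0$ and $U'\le0$. Let $G$ be the Green function of $-\mu^{-1}\partial_r\mu\partial_r+\sigma^2U-z$. For every $\alpha>0$ and $R_1>0$ there is $C$ such that
\[
|G(r,r')|\le C(1+\sigma)^\alpha\qquad\text{for all } r,r'\in[0,R_1],\ \sigma\ge0,\ \im z>0 .
\]
\end{thm}

\subsection{Notation}

Constants $C$ and $c$ are positive and may vary from one occurrence to the next. A prime denotes $\partial_r$, and $|\cdot|$ is the norm on $\mathbb C^n$ or on $L^2(Y)$. We set $r=0$ on $X\setminus X_e$, and we write, for example, $\|u\|_{r<2}$ for the $L^2$ norm over $\{r<2\}$.

\section{Resolvent estimates on the half line}\label{s:half}

In \S\ref{s:comm} and \S\ref{s:mourre}, constants depend only on $K$ unless we say otherwise.

\subsection{The commutant}\label{s:comm}

For $k=0,1,\dots$ let $v_k=4^{-k}v$, and let $y_k$ solve $y''=v_ky$ with $y(0)=0$, $y'(0)=1$. Then $\tilde y_k=y_k\int_r^\infty y_k^{-2}$ is a positive nonincreasing solution of the same equation. Put
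\[
M_k=y_k'/y_k,\qquad N_k=-\tilde y_k'/\tilde y_k,\qquad w_k=y_k\tilde y_k=1/(M_k+N_k).
\]
Thus $w_k$ is the diagonal of the Green function of $-\partial_r^2+v_k$.

\begin{lem}\label{l:wk}
We have
\begin{gather}
0<w_k'\le1,\qquad w_k'\ge1-2w_k\sqrt{v_k},\qquad |w_k''|\le2\sqrt{v_k}\,w_k',\qquad w_k'''=4v_kw_k'+2v_k'w_k,\label{e:wk1}\\
w_k\le\min(r,v_k^{-1/2}),\qquad w_0/2\le w_k\le2^{k+1}w_0,\qquad w_k'\le w_{k+1}',\qquad w_0'/w_0^2\ge cm.\label{e:wk2}
\end{gather}
\end{lem}

\begin{proof}
For any solution $y$, the function $y'^2-v_ky^2$ is nondecreasing. For $y_k$ it starts at $1$, and for $\tilde y_k$ its limit at infinity is at most $0$. Hence
\[
0\le N_k\le\sqrt{v_k}<M_k,
\]
and $M_k\ge1/r$ by convexity. Differentiation gives the classical formula for $w_k'''$, as well as
\[
w_k'=\frac{M_k-N_k}{M_k+N_k},\qquad w_k''=2w_k(v_k-M_kN_k).
\]
Since $|v_k-M_kN_k|\le\sqrt{v_k}(M_k-N_k)$, we obtain \eqref{e:wk1} and the first bound in \eqref{e:wk2}.

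Sturm comparison gives $M_{k+1}\le M_k$. The Riccati equations $M_k'=v_k-M_k^2$ and $N_k'=N_k^2-v_k$ show that $D=2M_{k+1}-M_k$ and $\tilde D=2N_{k+1}-N_k$ satisfy
\[
D'\ge-\tfrac12(2M_{k+1}+M_k)D,\qquad \tilde D'\ge\tfrac12(2N_{k+1}+N_k)\tilde D .
\]
Since $D>0$ near $0$, we have $D>0$ everywhere. If $\tilde D$ were positive at some point, then $\tilde D'\ge\tilde D^2/2$ from there on and $\tilde D$ would blow up. So $\tilde D\le0$. Thus $N_k/M_k$ is nonincreasing in $k$, which gives $w_k'\le w_{k+1}'$. The comparison of $w_k$ with $w_0$ follows from $2^{-k}M_0\le M_k\le M_0$ and $M_k\le1/w_k\le2M_k$.

Finally, let $n=y_0'^2-vy_0^2$. By \eqref{e:h1} we have $\int_0^rvy_0^2\le K(1+r)n(r)$, so
\[
y_0y_0'=\int_0^r(n+2vy_0^2)\le3K(1+r)n(r).
\]
Hence $w_0'/w_0^2=M_0^2-N_0^2\ge M_0^2-v\ge M_0/(3K(1+r))\ge cm$.
\end{proof}

We define
\[
w=\sum_k4^{-k}w_k,\qquad \fm=\sum_k4^{-k}w_k'/w_k^2,\qquad b=w^{-2}.
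\]
Lemma \ref{l:wk} and H\"older's inequality give
\begin{equation}\label{e:w}
\begin{gathered}
w_0\le w\le4w_0,\qquad w'\le 4/3,\qquad cm\le\fm\le Cw'b,\qquad b\le2\fm+4v,\\
w'^3b\le\fm,\qquad w''^2\le4w'\fm,\qquad |w'''|\le4\fm+2w|v'|.
\end{gathered}
\end{equation}
The commutator of $-\partial_r^2+\bV$ with $w\partial_r+w'/2$ has the quadratic form
\[
B(u)=\int_0^\infty\Big(2w'|u'|^2-\tfrac12w'''|u|^2-w\langle\bV'u,u\rangle\Big)dr .
\]
A single $w_k$ would make $B$ nonnegative. The sum is needed to make it coercive.

\begin{lem}\label{l:coerc}
If $u\in H^1$ has compact support in $(0,\infty)$, then $B(u)\ge c\int(w'|u'|^2+\fm|u|^2)\,dr$.
\end{lem}

\begin{proof}
By \eqref{e:wk1}, $-\frac12w_k'''=2v_kw_k'+v_k'w_k-w_k'''$. We integrate the last term by parts, and use $-\bV'\ge-v_k'$ and the bound on $w_k''$. This gives
\[
B(u)\ge2\sum_k4^{-k}\int w_k'\big(|u'|-\sqrt{v_k}|u|\big)^2dr .
\]
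Now $w_{k+1}'\ge w_k'$ and $\sqrt{v_{k+1}}=\sqrt{v_k}/2$, while $(x-y)^2+(x-y/2)^2\ge c(x^2+y^2)$. Pairing consecutive terms, we get
\[
B(u)\ge c\sum_k4^{-k}\int w_k'\big(|u'|^2+v_k|u|^2\big)dr .
\]
Next expand $0\le\int w_k'|u'-u/(2w_k)|^2$, integrate the cross term by parts, and use \eqref{e:wk1}:
\[
\frac14\int\frac{w_k'}{w_k^2}|u|^2\le\int w_k'|u'|^2+2\int\frac{\sqrt{v_k}\,w_k'}{w_k}|u|^2 .
\]
Since $2\sqrt{v_k}/w_k\le1/(8w_k^2)+8v_k$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:half}}\label{s:mourre}

Let $s=\int_1^rdr/w$, which runs over $\mathbb R$ because $w\le4r$. A dot denotes $\partial_s=w\partial_r$. The map $u\mapsto\phi=w^{1/2}u$ is unitary from $L^2(\mathbb R_+,dr)$ to $L^2(\mathbb R,ds)$, and it turns our operator into
\[
Q_0=-\partial_sb\partial_s+\cU-i\varepsilon\gamma,\qquad \cU=\bV+\frac{w''}{2w}-\frac{3w'^2}{4w^2}.
\]
We have $u'=w^{-3/2}(\dot\phi-\frac12w'\phi)$. Integration by parts, Lemma \ref{l:coerc} and \eqref{e:w} then give
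\begin{equation}\label{e:B}
-\int\big(\dot b|\dot\phi|^2+\langle\dot\cU\phi,\phi\rangle\big)ds=B(u)\ge c\|\phi\|_B^2,\qquad \|\phi\|_B^2:=\int\big(w'b|\dot\phi|^2+\fm|\phi|^2\big)ds .
\end{equation}

Call a positive function $F$ \emph{slowly varying} if $|\dot F|\le CF$. By Lemma \ref{l:wk}, the functions $w_k$, $w_k'$, $w$, $w'$, $b$ and $\fm$ are slowly varying. By \eqref{e:h1} and \eqref{e:w},
\begin{equation}\label{e:coef}
|\ddot b|\le Cw'b,\qquad \|\cU-\bV\|\le Cb,\qquad |\langle\dot\cU x,y\rangle|\le C\fm|x||y|+Cw|v'||\Lambda x||\Lambda y| .
\end{equation}
The function $w|v'|$ is at most $C\lambda^2$. It need not be slowly varying, but
\begin{equation}\label{e:mass}
\int_s^{s+1}w|v'|\,ds\le C\min(\fm(s),\lambda^2).
\end{equation}
To see this, integrate $2w_0|v'|=4vw_0'-w_0'''$ in $r$ over the corresponding interval, whose length is comparable to $w$, and use $vw_0'\le\fm$ and $|w_0''|\le2w_0\fm$.

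\smallskip\noindent\emph{Step 1: deformation.} Fix an even $\varphi\in C_c^\infty((-1,1))$ with $\varphi\ge0$ and $\int\varphi=1$. For $F=b$ or $F=\cU$, and $0\le t\le1$, put
\[
F_t(s)=\int\Big(\varphi-i\frac{d\varphi}{d\sigma}\Big)(\sigma)F(s+t\sigma)\,d\sigma=\int\varphi(\sigma)(F+it\dot F)(s+t\sigma)\,d\sigma,
\]
and let $Q_t=-\partial_sb_t\partial_s+\cU_t-i\varepsilon\gamma$. Applying \eqref{e:B} to translates of $\phi$ gives
\begin{equation}\label{e:im}
-\im\langle Q_t\phi,\phi\rangle\ge ct\|\phi\|_B^2+c\varepsilon\|\phi\|^2 .
\end{equation}
Let $\mathcal D$ be the space with squared norm $\int(b|\dot\phi|^2+(1+b)|\phi|^2)ds$. Sturm comparison gives $1/w\le2/r+2\sqrt{v(0)}$, so by Hardy's inequality $\mathcal D$ corresponds to $H_0^1(\mathbb R_+)$. In particular $\re\langle Q_t\phi,\phi\rangle\ge c'\|\phi\|_{\mathcal D}^2-C'\|\phi\|^2$, with constants that we need not control. By \eqref{e:im} and the Lax--Milgram lemma, $Q_t\colon\mathcal D\to\mathcal D^*$ is invertible. It is norm continuous for $t\in[0,1]$ and differentiable for $t>0$.

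Take $f\in C_c^\infty(\mathbb R)$ with $\|\fm^{-1/2}f\|=1$, and put
\[
\phi=Q_t^{-1}f,\qquad \psi=(Q_t^*)^{-1}f,\qquad \Phi(t)=\langle\phi,f\rangle .
\]
By polarization and $\fm\ge cm$, it suffices to prove $|\Phi(0)|\le C$. From \eqref{e:im} and its adjoint,
\begin{equation}\label{e:quad}
t\|\phi\|_B^2+t\|\psi\|_B^2+\varepsilon\|\phi\|^2+\varepsilon\|\psi\|^2\le C|\Phi(t)| .
\end{equation}
Since $|\Phi|\le\|\phi\|_B$, this gives $|\Phi(1)|\le C$. Taking difference quotients shows that $\dot\phi\in\mathcal D$ and
\begin{equation}\label{e:diff}
Q_t\dot\phi=\dot f-\dot Q_t\phi,\qquad \dot Q_t:=-\partial_s\dot b_t\partial_s+\dot\cU_t-i\varepsilon\dot\gamma .
\end{equation}

\smallskip\noindent\emph{Step 2: an elliptic estimate.} Let $\beta=\fm/(\lambda^2+b)$, which is bounded and slowly varying. Since $b\le2\fm+C\lambda^2$, we have $\lambda^2\beta\ge c\min(\fm,\lambda^2)$. For $\xi\in\mathcal D$ put
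\[
[\xi]^2=\int\big(\beta b|\dot\xi|^2+\lambda^2\beta|\Lambda\xi|^2+\fm|\xi|^2\big)ds .
\]
We have $\re b_t\ge cb$ and $|b_t|\le Cb$. By \eqref{e:h2} and \eqref{e:coef}, the Hermitian part of $\cU_t$ is at least $K^{-1}\lambda^2\Lambda^2-C(\lambda^2+b)$. Therefore
\[
c[\xi]^2\le\re\langle Q_t\xi,\beta\xi\rangle+C\int\fm|\xi|^2ds .
\]
Taking $\xi=\phi$ gives $[\phi]\le C(1+\|\phi\|_B)$. Next take $\xi=\dot\phi$ and use \eqref{e:diff}. Integration by parts and $\beta/b\le C/\fm$ give $|\langle\dot f,\beta\dot\phi\rangle|\le C[\dot\phi]$. From \eqref{e:coef} and $w|v'|+\varepsilon|\dot\gamma|\le C\lambda^2$ we get $|\langle\dot Q_t\phi,\beta\dot\phi\rangle|\le C[\phi][\dot\phi]$. Also $\int\fm|\dot\phi|^2\le C\|\phi\|_B^2$. Consequently
\begin{equation}\label{e:ell}
\int\Big(\fm\big(|\phi|^2+|\dot\phi|^2\big)+\min(\fm,\lambda^2)\big(|\Lambda\phi|^2+|\Lambda\dot\phi|^2\big)\Big)ds\le C(1+\|\phi\|_B)^2 .
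\end{equation}
The same holds for $\psi$.

\smallskip\noindent\emph{Step 3: the differential inequality.} Pairing \eqref{e:diff} with $\psi$ gives $\langle\dot Q_t\phi,\psi\rangle=-\langle f,\dot\psi\rangle-\langle\dot\phi,f\rangle$. Hence
\begin{equation}\label{e:Phi}
\partial_t\Phi=-\langle(\partial_tQ_t-i\dot Q_t)\phi,\psi\rangle+i\langle f,\dot\psi\rangle+i\langle\dot\phi,f\rangle .
\end{equation}
The last two terms are at most $C(\|\phi\|_B+\|\psi\|_B)$ in size. For the first, note that the function $\tilde\varphi=(\sigma-i)(\varphi-i\,d\varphi/d\sigma)$ has integral zero, so that
\[
(\partial_t-i\partial_s)F_t(s)=\int\tilde\varphi(\sigma)\big(\dot F(s+t\sigma)-\dot F(s)\big)d\sigma .
\]
By \eqref{e:coef}, the contribution of $b$ to \eqref{e:Phi} is at most $Ct\|\phi\|_B\|\psi\|_B$. That of $\gamma$ is at most $C\varepsilon\|\phi\|\|\psi\|$. That of $\cU$ is an average over $|\sigma|\le1$ of
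\[
\int\Big(\langle\dot\cU(s)\phi(s-t\sigma),\psi(s-t\sigma)\rangle-\langle\dot\cU(s)\phi(s),\psi(s)\rangle\Big)ds .
\]
Split this integral into intervals $[j,j+1]$. On each one use \eqref{e:coef}, \eqref{e:mass}, and the embedding of $H^1(j-1,j+2)$ into $C^{1/2}$, applied to $\phi,\psi,\Lambda\phi,\Lambda\psi$. Summing with \eqref{e:ell} bounds the integral by $Ct^{1/2}(1+\|\phi\|_B)(1+\|\psi\|_B)$. By \eqref{e:quad} we conclude that
\[
|\partial_t\Phi|\le Ct^{-1/2}(1+|\Phi|).
\]
Gr\"onwall's inequality gives $|\Phi(0)|\le C$.\qed

\subsection{Proof of Theorem \ref{t:scalar}}

We may assume $R_1\ge R+1$. Let $z$ be real at first, and put $T=z-\sigma^2U$, a nondecreasing function. Let $u_\pm$ solve $(\mu u')'+\mu Tu=0$. We take $u_-$ real with $u_-(0)=0<u_-'(0)$, and $u_+$ a multiple of $e^{i\sqrt{T(R)}\,r}$ for $r\ge R$, where $\im\sqrt{T(R)}\ge0$. For $r\le r'$,
\[
G(r,r')=u_-(r)u_+(r')/\mathcal W,\qquad \mathcal W=\mu(u_-'u_+-u_-u_+').
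\]
On an initial interval where $T\le0$, both $u_-$ and $\mu u_-'$ are nonnegative and nondecreasing, so $u_-\le Cu_-'$ there. If $T(R)\le0$, then $u_+$ can be taken positive and nonincreasing, and it follows that $|G|\le C$.

Suppose $T(R)>0$, and let $r_0=\min\{r\ge0:T(r)\ge0\}$. Fix an integer $N\ge\max(3,6/\alpha)$ and a small constant $\ell_0>0$, and put
\[
\ell=\ell_0(1+\sigma)^{-2/N},\qquad d(r)=\min(r-r_0,\ell).
\]
Let $r_1$ be the first point of $[r_0,R_1]$ at which the nondecreasing function $d\sqrt T$ reaches $\ell^{-2}$, or $r_1=R_1$ if there is none. Put $\nu=\sqrt{T(r_1)}$. In either case $\nu(r_1-r_0)\le C\ell^{-3}$. We claim that
\begin{equation}\label{e:wkb}
|u_+'(r_1)/u_+(r_1)-i\nu|\le\nu/2 .
\end{equation}

This is trivial if $r_1\ge R$. Otherwise $\nu d(r_1)=\ell^{-2}$, so $\nu\ge\ell^{-3}$. For $r\ge r_1$ we have $0\le T\le T(r)$ on $[r-d(r),r]$. On this interval $T$ differs from a polynomial of degree less than $N$, its Taylor polynomial at $r$, by at most $C\sigma^2\ell^N\le CT(r)$. Markov's inequality for polynomials gives $|T^{(j)}(r)|\le Cd(r)^{-j}T(r)$ for $j=1,2$.

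Now $y=\mu^{1/2}u_+$ solves $y''+(T+O(1))y=0$. The Liouville--Green approximation \cite[Chapter 6]{olver}, started at $R$, approximates $y$ and $(T^{1/4}y)'$ with relative error at most
\[
C\int_{r_1}^R\big(|T^{-1/4}(T^{-1/4})''|+T^{-1/2}\big)dr\le\frac C\nu\int_{r_1}^R\frac{dr}{d^2}\le\frac C\nu\Big(\frac1{d(r_1)}+\frac1{\ell^2}\Big)\le C\ell .
\]
Thus $u_+'/u_+=i\nu(1+O(\ell))+O(1/d(r_1))$ at $r_1$. This proves \eqref{e:wkb} if $\ell_0$ is small.

Normalize by $u_+(r_1)=1$ and $u_-'(r_1)^2+\nu^2u_-(r_1)^2=1$. Then \eqref{e:wkb} gives $|\mathcal W|\ge c$. For any solution $u$, the quantity $\mu^2(|u'|^2+T|u|^2)$ is nondecreasing on $[r_0,r_1]$, and $T^{-1}|u'|^2+|u|^2$ is nonincreasing on $[r_1,R_1]$. The first fact gives $|u_-'|\le C$ and $|u_+'|\le C\nu$ on $[r_0,r_1]$. Using also the second fact, and $\nu\ge1$ when $r_1<R_1$, we find
\[
|u_-|\le C\ \text{ on }[0,R_1],\qquad |u_+|\le C\ell^{-3}\ \text{ on }[r_0,R_1].
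\]
Hence $|G(r,r')|\le C\ell^{-3}$ if $r'\ge r_0$. If $r\le r'<r_0$, we use $(u_+/u_-)'=-\mathcal W/(\mu u_-^2)$ and the monotonicity of $u_-$ to get $|G(r,r')|\le|G(r_0,r_0)|+C$.

This proves the bound for real $z$, and shows that $\mathcal W\neq0$ there. For fixed $\sigma,r,r'$, the function $G$ is holomorphic in $\im z>0$, continuous up to the real axis, and tends to $0$ as $|z|\to\infty$. The maximum principle completes the proof.\qed

\section{Resolvent estimates for manifolds with convex ends}

\subsection{Assumptions and main theorem}\label{s:assump}

Let $(X,g)$ be as in \eqref{e:end}. It may have a boundary, disjoint from $X_e$, on which we impose the Dirichlet or Neumann condition. Let $H=\frac12\operatorname{tr}_{g_r}\partial_rg_r$ be the mean curvature of the cross sections. We assume that there are $\delta\in(0,1]$, a metric $g_Y$ on $Y$, a smooth function $\kappa(r)$, and $R\in[6,\infty]$ such that
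\begin{gather}
\|\partial_r^k(g_r-g_Y)\|_{C^2(Y)}\le C(1+r)^{-k-\delta}\ \ (k\le3),\qquad |\kappa^{(k)}|\le C(1+r)^{-1-k-\delta}\ \ (k\le2),\label{e:a1}\\
\partial_rg_r\ge\kappa g_r,\qquad \kappa>0\text{ on }[0,R),\qquad \kappa=0\text{ and }g_r=g_Y\text{ on }[R,\infty),\label{e:a2}\\
|\Delta_{g_r}H|\le C\big(\kappa+(1+r)^{-3-\delta}\big).\label{e:a3}
\end{gather}
The number $6$ is a normalization, obtained by scaling the metric. A function $\kappa$ as in \eqref{e:a1} and \eqref{e:a2} exists whenever $\partial_rg_r>0$ on $[0,R)$. Condition \eqref{e:a3} is automatic for warped products. It is also automatic if $g_r$ converges faster than $r^{-2}$ in the sense of \eqref{e:a1}, and in particular if $R<\infty$.

Let $P=-h^2\Delta+V$, where $V$ is smooth and real, may depend on $h$, and is uniformly bounded. On $X_e$ we assume $V=V_L(r)+hV_S$, where $V_S=0$ for $r\ge5$ and, uniformly in $h$,
\[
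|V_S|+|V_S'|\le C,\qquad 0\le\delta V_L\le-(1+r)V_L'\le C .
\]
Fix $E>0$, and fix $W\in C^\infty(\mathbb R;[0,1])$ equal to $0$ near $(-\infty,5]$ and to $1$ near $[6,\infty)$. Following \cite{cd}, we measure the interior trapping by
\[
a(h):=h\|(P-iW(r)-E)^{-1}\|_{L^2(X)\to L^2(X)} .
\]

\begin{thm}\label{t:main}
There is $c_*>0$, depending only on $E$ and on the data on $X_e$, such that if $a(h)\le e^{c_*/h}$ for small $h$, then the following hold for small $h$, uniformly in $\varepsilon\in\mathbb R\setminus\{0\}$.
\begin{enumerate}[\rm(a)]
\item Assume \eqref{e:pinch} and \eqref{e:rate}. Then
\begin{equation}\label{e:main}
\|(1+r)^{-s_1}(P-E-i\varepsilon)^{-1}(1+r)^{-s_2}\|\le C\big(a(h)+h^{-1}\big)h^{-1}
\end{equation}
with $s_1=s_2=1$. If moreover $g_r=F(r)g_Y$ for large $r$, then \eqref{e:main} holds for all $s_1,s_2>1/2$ with $s_1+s_2\ge2$.
\item With no further assumption, for every $s_1>3/2$,
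\[
\|(1+r)^{-s_1}(P-E-i\varepsilon)^{-1}(1+r)^{-s_1}\|\le C\big(a(h)+h^{-2}\big)h^{-1}.
\]
\item If $R<\infty$, $V_L=0$, and $g_r=F(r)g_Y$ for all $r$, then for every $\alpha>0$ and $\chi\in C_c^\infty(X)$,
\[
\|\chi(P-E-i\varepsilon)^{-1}\chi\|\le C\big(a(h)+h^{-1-\alpha}\big)h^{-1}.
\]
\end{enumerate}
\end{thm}

In \cite[Theorem 3.1]{cd}, the bound \eqref{e:main} is proved for $g_r=f(r)^{4/(d-1)}g_Y$, with $a(h)$ polynomially bounded and $s_1+s_2>2$. The hypotheses there imply those of (a), with $\kappa=\frac4{d-1}f'/f$. We do not know whether unequal weights are allowed when the ends are not eventually warped products.

\subsection{Examples}

Suppose $\partial X=\varnothing$, $V=0$, and every geodesic meets $X_e$. By the convexity of $r$, every geodesic then reaches $\{r\ge6\}$ in at least one time direction. The standard propagation estimate with complex absorption gives $a(h)\le C$; see \cite[\S3.2]{cd} and the proof of \cite[Theorem 6.11]{dz}. That argument does not use the form of the metric on the end. Theorem \ref{t:ex} follows by scaling so that $R=6$, and taking $E=1$ and $h=(\re z)^{-1/2}$. For part (c) we first shrink $X_e$ to the region where $g$ is a warped product.

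For the hyperbolic examples of \cite[\S3.3]{cd}, it is shown there that $a(h)\le C\log(1/h)$, so Theorem \ref{t:main} applies to them as well.

The assumption $a(h)\le e^{c_*/h}$ has the right order. Consider $dr^2+F(r)g_Y$ on $\mathbb R\times Y$, where $1-F$ has compact support and $F$ increases to $1$ in both ends, but $\max F>1$. There are infinitely many embedded eigenvalues \cite{cz,parn}, although $a(h)\le e^{C/h}$ for some $C$ by the usual Carleman estimates \cite[\S7.2]{z}.

\subsection{Proof of Theorem \ref{t:counter}}

We make $1/F$ a staircase. Fix a smooth function $\psi$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, with $\psi'<0$ on $(0,1)$. Let $b_n=2-2^{-n}$, $\ell_n=2^{-n-1}$ and $r_n=b_{n-1}+\ell_n$. For increasing integers $1=k_0<k_1<\cdots$, put $\nu_n=k_n^{1/(6n)}$ and
\[
U_n(r)=\nu_n^2k_n^{-2}\psi\big(\nu_n^4(r-r_n)\big)+k_n^{-4}\psi(r-b_n+1),\qquad n\ge1 .
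\]
Then $\|U_n\|_{C^n}\le C_n/k_n$. We can therefore choose the $k_n$ successively so large that
\[
\|U_n\|_{C^n}\le2^{-n}k_{n-1}^{-4},\qquad \nu_n\ell_n^3\ge n\,\omega(2k_n^2).
\]
In particular $\nu_n^{-4}\le\ell_n$, so $U_n=0$ on $[b_n,\infty)$. The sum $U=\sum U_n$ is smooth, vanishes on $[2,\infty)$, and has $U'<0$ on $[1,2)$. Put $F=1/(1+U)$ on $[1,\infty)$, and extend $F$ to $[0,1]$ so that it has the required properties.

Fix a large $n$, and drop the subscript from $k$, $\nu$ and $\ell$. Let $I=[b_{n-1},r_n]$. By construction,
\begin{equation}\label{e:stair}
\begin{gathered}
k^2/F\ge k^2+\nu^2\ \text{ on }(0,r_n],\qquad k^2U=\nu^2+O(1)\ \text{ on }I,\\
\|k^2U\|_{L^2(r_n,\infty)}\le C,\qquad |F'|\le C/k\ \text{ on }[b_{n-1},\infty).
\end{gathered}
\end{equation}
On functions $u(r)e^{ik\theta}$, the operator $-\Delta$ acts as $\mathcal L=-\partial_r^2-\frac{F'}{2F}\partial_r+k^2/F$. Let $u$ be the normalized Dirichlet ground state of $\mathcal L$ on $\{r<r_n\}$. By \eqref{e:stair} and a test function supported in $I$, its eigenvalue is $k^2+\nu^2+e$ with $0\le e\le C\ell^{-2}$. The differential equation on $I$, rescaled to unit length, gives $|u'(r_n)|\le C\ell^{-3/2}$.

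Define $\zeta$ by $\zeta^2=\nu^2+e+i/\nu$ and $\im\zeta>0$. Put $z_n=k^2+\zeta^2$ and $\tau=u'(r_n)/(i\zeta)$, so that $|\tau|\le C\ell^{-3/2}/\nu$. Let
\[
\tilde u(r)=\begin{cases}u(r)+\tau\psi((r_n-r)/\ell),& r\le r_n,\\ \tau e^{i\zeta(r-r_n)},& r\ge r_n.\end{cases}
\]
This function is $C^1$ at $r_n$, so $\tilde ue^{ik\theta}$ is in the domain of $\Delta$. For $r<r_n$ we have $(\mathcal L-z_n)\tilde u=-iu/\nu+O(|\tau|\ell^{-2})\mathbf 1_I$. For $r>r_n$ we have $(\mathcal L-z_n)\tilde u=(k^2U-i\zeta F'/(2F))\tilde u$. So $(\mathcal L-z_n)\tilde u$ is supported in $\{r\le2\}$, and by \eqref{e:stair} its norm is at most $C/(\nu\ell^3)$. On the other hand $\|\tilde u\|_{r<2}\ge1/2$. If $\chi=1$ on $\{r\le2\}$, then
\[
\|\chi(-\Delta-z_n)^{-1}\chi\|\ge c\nu\ell^3\ge cn\,\omega(2k^2)\ge cn\,\omega(\re z_n).\qed
\]

On an end of this surface, \eqref{e:pinch} holds with $\kappa=F'/F$. If instead we take for $\kappa$ a smooth nonincreasing minorant of $F'/F$, positive for $r<2$, then \eqref{e:rate} holds. So neither \eqref{e:rate} nor the upper bound in \eqref{e:pinch} can be removed from Theorem \ref{t:main}(a).

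\section{Proof of Theorem \ref{t:main}}

\subsection{Outline of proof}

We first prove a Morawetz estimate on the end, in which the interior appears only with an exponentially small coefficient. This is in the spirit of the exterior estimates of \cite{cv}. The estimate contains a flux term with a large factor, which is responsible for the loss in (b). In the strictly convex region, however, it is sharp. We use it there to control the commutators that arise when we cut a solution into an interior piece and a piece on the end. The first piece is estimated by $a(h)$, and the second by the results of \S\ref{s:half}.

It suffices to treat $\varepsilon\in(0,1]$, by self-adjointness. We write
\[
\lambda=1/h,\qquad \sP=\lambda^2P,\qquad z=\lambda^2(E+i\varepsilon),\qquad a=a(h).
\]
All estimates are for $\lambda$ large.

\subsection{The operator on $X_e$}

Write the volume form of $g_r$ as $\mu\,dy$, where $dy$ is that of $g_Y$. We identify $L^2(X_e)$ with $L^2(dr\,dy)$ by $u\mapsto\mu^{1/2}u$. Then
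\[
-\Delta=-\partial_r^2+A(r)+q_0,\qquad A=\mu^{1/2}(-\Delta_{g_r})\mu^{-1/2}\ge0,\qquad q_0=\tfrac12H'+\tfrac14H^2 .
\]
For $\phi\in C^\infty(Y)$ and $\tilde\phi=\mu^{-1/2}\phi$, differentiating the Dirichlet form of $g_r$ gives
\[
-\langle A'\phi,\phi\rangle=\int_Y\Big((\partial_rg_r)(\nabla\tilde\phi,\overline{\nabla\tilde\phi})-\tfrac12(\Delta_{g_r}H)|\tilde\phi|^2\Big)\mu\,dy .
\]
By \eqref{e:a3} we can write $\frac12\Delta_{g_r}H=h_1+h_2$, with
\[
h_1=\frac{\kappa\,\Delta_{g_r}H}{2(\kappa+(1+r)^{-3-\delta})}=O(\kappa),\qquad h_2=O((1+r)^{-3-\delta}).
\]
Put $\hat A=A+\int_r^\infty h_2$ and $q=q_0-\int_r^\infty h_2$. Then $\sP=-\partial_r^2+\hat A+q+\lambda^2V$, and
\begin{equation}\label{e:A}
\hat A\ge-C,\qquad -\hat A'\ge\kappa(\hat A-C),\qquad (1+r)^{-1}|q|+|q'|\le C(1+r)^{-3-\delta}.
\end{equation}
If \eqref{e:pinch} holds, then also $-\hat A'\le C\kappa(\hat A+C)$.

We will use the following remark twice. Suppose a continuous function is $O((1+r)^{-p})$ and vanishes for $r\ge R$, as is the case for $q$ and $q'$. Given $p'<p$ and $\epsilon>0$, we have:
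\begin{equation}\label{e:small}
\text{the function is at most $\epsilon(1+r)^{-p'}$ for $r$ outside a compact subset of $[0,R)$.}
\end{equation}
On that compact subset, $\kappa$ and $\bar\kappa$ are bounded below.

\subsection{A Morawetz estimate}

Fix $s\in(1/2,1/2+\delta/4]$.

\begin{lem}\label{l:mor}
There is $\eta>0$, depending only on $E$ and the data on $X_e$, with the following property. Let $\Gamma=\varepsilon$ or $\Gamma=\varepsilon+W(r)$, let $u$ be in the domain of $\sP$, and let $f=(\sP-\lambda^2E\mp i\lambda^2\Gamma)u$. Then
\[
\|(1+r)^{-1-s}u\|_{r>2}^2+\|u'\|_{2<r<11/2}^2+\lambda^2\|u\|_{2<r<11/2}^2\le C\cE(u,f),
\]
where
\[
\cE(u,f)=\|(1+r)^sf\|^2+\lambda|\langle f,u\rangle|+e^{-\eta\lambda}\|u\|_{r<2}^2 .
\]
\end{lem}

\begin{proof}
Take a smooth $\chi_0$ with values in $[0,1]$, equal to $0$ for $r\le1/4$ and to $1$ for $r\ge1/2$. Take a smooth nondecreasing $\varphi$, equal to $-1$ on $[0,1]$ and to $0$ on $[3/2,\infty)$. For small constants $c_0$ and $\eta$, put
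\[
\xi=\chi_0(r)(1+r)^{-s}e^{\eta\lambda\varphi(r)},\qquad w=\int_0^r\xi^2,\qquad \psi=c_0w\kappa .
\]
Then $w$ is bounded, $w\ge c$ on $[2,\infty)$, and for $\eta\lambda\ge2$,
\begin{equation}\label{e:xi}
w\le C\xi^2,\qquad \xi^2\le C\eta\lambda w,\qquad |\xi'|\le C\eta\lambda\xi\qquad\text{on }[1,2].
\end{equation}
Since also $w\le\log(1+r)$, we have $w\kappa\le C\xi^2$ on $[1,\infty)$. This constant and those in \eqref{e:xi} are independent of $s$ and $\eta$. Fix $c_0\le1/2$ so that
\begin{equation}\label{e:c0}
c_0(1+r)\kappa\le\delta/2\ \text{ on }[0,\infty),\qquad \psi\le\xi^2/2\ \text{ on }[1,\infty).
\end{equation}

Let $\mathcal V=\hat A+q+\lambda^2(V-E)$ and $\mathcal Mu=2wu'+(w'-\psi)u$. Integration by parts gives
\begin{equation}\label{e:id}
\re\langle f\pm i\lambda^2\Gamma u,\mathcal Mu\rangle=\int_0^\infty\Big(2|(\xi u)'|^2-\psi|u'|^2+\big\langle(\xi\xi''-\xi'^2+\tfrac12\psi''-w\mathcal V'-\psi\mathcal V)u,u\big\rangle\Big)dr .
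\end{equation}
For $r\le1$, the functions $\xi^2$, $w$ and their derivatives are $O(e^{-2\eta\lambda})$ and vanish for $r\le1/4$. By an interior elliptic estimate, this region contributes at most $Ce^{-\eta\lambda}(\|u\|_{r<2}^2+\|f\|^2)$ to either side.

For $r\ge1$, we obtain from \eqref{e:A}, \eqref{e:c0} and the assumptions on $V$ that
\[
\psi|u'|^2\le|(\xi u)'|^2+2\psi(\xi'/\xi)^2|u|^2,\qquad -w\mathcal V'-\psi\mathcal V\ge w\kappa(c_0E\lambda^2-C\lambda)-w|q'| .
\]
Here we used that $\kappa\ge c$ on the support of $V_S$. Moreover $\xi\xi''-\xi'^2=\xi^2(s(1+r)^{-2}+\eta\lambda\varphi'')$.

On $[1,2]$, the terms $\eta\lambda\xi^2\varphi''$, $\psi''$, $\psi(\xi'/\xi)^2$ and $wq'$ are $O(\eta^2\lambda^2w)$ by \eqref{e:xi}. We fix $\eta$ so small that $c_0E\lambda^2w\kappa$ absorbs them. On $[2,\infty)$ we have $\psi(\xi'/\xi)^2\le Cw\kappa$. There $|\psi''|+w|q'|$ is bounded by a fixed continuous function which is $O((1+r)^{-3-\delta})$ and vanishes for $r\ge R$. By \eqref{e:small}, it is absorbed by $s(1+r)^{-2-2s}+c_0E\lambda^2w\kappa$. Hence the part of the right side of \eqref{e:id} over $r\ge1$ is at least $c\mathcal I$, where
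\[
\mathcal I=\int_1^\infty\Big(|(\xi u)'|^2+\big((1+r)^{-2}\xi^2+\lambda^2w\kappa\big)|u|^2\Big)dr .
\]

We turn to the left side. Writing $\mathcal Mu=2(w/\xi)(\xi u)'+(w'-\psi-2w\xi'/\xi)u$ shows that the contribution of $f$ over $r\ge1$ is at most $C\|(1+r)^sf\|\mathcal I^{1/2}$. The contribution of $\Gamma$ is at most $C\lambda^2\|\Gamma^{1/2}u\|\|\Gamma^{1/2}u'\|_{r>0}$. Let $J=|\langle f,u\rangle|$. The imaginary part of $\langle f,u\rangle$ gives $\lambda^2\|\Gamma^{1/2}u\|^2\le J$, and the real part of $\langle f,\Gamma u\rangle$ gives
\[
\|\Gamma^{1/2}\nabla u\|^2\le C\lambda^2\|\Gamma^{1/2}u\|^2+|\langle f,\Gamma u\rangle|+C\|u\|^2_{\supp W'}\le CJ+C\lambda^{-2}(\|f\|^2+\mathcal I).
\]
So the contribution of $\Gamma$ is at most $C\lambda J+C\lambda^{-1}(\|f\|^2+\mathcal I)$. Altogether $\mathcal I\le C\cE(u,f)$, which implies the lemma.
\end{proof}

We take $c_*=\eta/2$. From now on $f\in C_c^\infty(X)$, $u=(\sP-z)^{-1}f$, and $\cE=\cE(u,f)$. Fix smooth cutoffs $\chi_i(r)$ and $\chi_e(r)$, with $\chi_i=1$ for $r\le3$, $\chi_i=0$ for $r\ge4$, $\chi_e=0$ near $r\le5$, and $\chi_e=1$ for $r\ge11/2$. By Lemma \ref{l:mor},
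\begin{equation}\label{e:glue}
\|[\sP,\chi_i]u\|^2+\|[\sP,\chi_e]u\|^2+\lambda^2\|u\|^2_{2<r<11/2}\le C\cE .
\end{equation}

\subsection{The interior}

The operator $\sR_W=(\sP-i\lambda^2W-z)^{-1}$ has norm at most $2ha$. This follows from a Neumann series if $\varepsilon\le h/(2a)$, and from the sign of the imaginary part otherwise. Let $f_*$ be supported in $\{r\le4\}$ with $\|f_*\|=1$, and put $u_*=\sR_W^*f_*$. Lemma \ref{l:mor} and $a\le e^{\eta\lambda/2}$ give
\[
\lambda^2\|u_*\|^2_{3<r<4}\le C(1+a+e^{-\eta\lambda}h^2a^2)\le C(1+a).
\]
This gain of a square root of $a$ away from the trapping is of the kind found in \cite{bz,dv}. Since $W\chi_i=0$, we have $\langle\chi_iu,f_*\rangle=\langle\chi_if+[\sP,\chi_i]u,u_*\rangle$. Together with \eqref{e:glue}, this yields
\begin{equation}\label{e:int}
\|u\|^2_{r<11/2}\le Ch^2a^2\|f\|^2+Ch^2(1+a)\cE .
\end{equation}

\subsection{The end in case (a)}

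We prove that \eqref{e:pinch} and \eqref{e:rate} imply
\begin{equation}\label{e:exta}
\|(1+r)^{-1}\chi_eu\|^2\le C\|(1+r)f\|^2+Ch\cE .
\end{equation}
Convexity makes $\hat A$ decrease only on high frequencies in $Y$. To make it decrease on all frequencies, we use a Liouville transformation. With $c_0$ as in \eqref{e:c0}, let
\[
\theta=e^{-c_0\bar\kappa},\qquad x=\int_5^r\theta^{-1/2},\qquad \bV=\theta\big(\hat A+\lambda^2(V_L-E)\big).
\]
Then $\theta$ is comparable to $1$ and $1+x$ to $1+r$. On $\{r>5\}$,
\begin{equation}\label{e:liou}
\theta^{3/4}(\sP-z)\theta^{1/4}=-\partial_x^2+\bV-i\lambda^2\varepsilon\theta+\tilde q,\qquad \tilde q=\theta q-\theta^{3/4}(\theta^{1/4})'' .
\end{equation}
We compute
\[
-\partial_x\bV=\theta^{3/2}\big(-\hat A'-c_0\kappa\hat A+\lambda^2(-V_L'-c_0\kappa V_L)+c_0E\lambda^2\kappa\big).
\]
Let $\Lambda^2=1-h^2\Delta_{g_Y}$. By \eqref{e:A}, \eqref{e:c0} and \eqref{e:pinch},
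\[
c\lambda^2(\kappa-V_L')\le-\partial_x\bV\le C\lambda^2(\kappa-V_L')\Lambda^2,\qquad \bV\ge\lambda^2(c\Lambda^2-C).
\]
So \eqref{e:h1} and \eqref{e:h2} hold in the variable $x$, with $\gamma=\theta$ and $v=c\lambda^2(\bar\kappa+V_L)$. The inequality $v\le-K(1+x)\partial_xv$ comes from \eqref{e:rate} and the assumption on $V_L$.

These inequalities persist when we compress to the span of the first $n$ eigenfunctions of $\Delta_{g_Y}$. Apply Theorem \ref{t:half} and let $n\to\infty$. For $\tilde u\in C_c^\infty((5,\infty)\times Y)$ we get
\[
\|m^{1/2}\tilde u\|\le C\|m^{-1/2}(-\partial_x^2+\bV-i\lambda^2\varepsilon\theta)\tilde u\|,\qquad m\ge c(1+r)^{-2}+c\lambda(1+r)^{-1}\bar\kappa^{1/2}.
\]
The function $\tilde q$ is $O((1+r)^{-2-\delta})$ and vanishes for $r\ge R$. By \eqref{e:small}, $\sup|\tilde q|/m\to0$ as $\lambda\to\infty$. We may therefore absorb $\tilde q$, and \eqref{e:liou} gives
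\[
\|m^{1/2}\tilde u\|\le C\|m^{-1/2}(\sP-z)\tilde u\| .
\]
Apply this to $\tilde u=\chi_i(r/n)\chi_eu$ and let $n\to\infty$. The commutator with $\chi_i(r/n)$ disappears in the limit, because $u\in H^1$ and $m^{-1/2}\le C(1+r)$. Since $m\ge c\lambda$ on $\supp\chi_e'$, the bound \eqref{e:exta} follows from \eqref{e:glue}.

\subsection{The end in case (c)}

Let $\sR_0$ be the resolvent at $z$ of the Dirichlet Laplacian on $([0,\infty)\times Y,\ dr^2+F(r)g_Y)$, and fix $R_1\ge6$. Separate variables. On modes with $\sigma_j^2\ge\lambda^2E+1$, where $\sigma_j^2$ are the eigenvalues of $-\Delta_{g_Y}$, the norm of $\sR_0$ is at most $1$, because $F\le1$. On the other modes we apply Theorem \ref{t:scalar} with $U=1/F$. Thus $\sR_0$, cut off on both sides to $\{r\le R_1\}$, has norm at most $C\lambda^\alpha$.

Suppose $f$ and $f_*$ are supported in $\{r\le R_1\}$, with $\|f_*\|=1$, and put $u_*=\sR_0^*f_*$. Lemma \ref{l:mor} applies to this model manifold, and gives $\lambda^2\|u_*\|^2_{5<r<11/2}\le C\lambda^{1+\alpha}$. From $\langle\chi_eu,f_*\rangle=\langle\chi_ef+[\sP,\chi_e]u,u_*\rangle$ and \eqref{e:glue} we get
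\begin{equation}\label{e:extc}
\|\chi_eu\|^2_{r<R_1}\le C\lambda^{2\alpha}\|f\|^2+Ch\lambda^\alpha\cE .
\end{equation}

\subsection{Conclusion of the proof}

In the three cases, define $\mathcal X$, $\mathcal Y$ and $\Theta$ as follows:
\[
\begin{array}{llll}
\text{(a)}&\mathcal X=\|(1+r)^{-1}u\|,&\mathcal Y=\|(1+r)f\|,&\Theta=1,\\
\text{(b)}&\mathcal X=\|(1+r)^{-1-s}u\|,&\mathcal Y=\|(1+r)^{1+s}f\|,&\Theta=\lambda,\\
\text{(c)}&\mathcal X=\|u\|_{r<R_1},&\mathcal Y=\|f\|,&\Theta=\lambda^\alpha .
\end{array}
\]
Combine \eqref{e:int} with \eqref{e:exta}, Lemma \ref{l:mor}, or \eqref{e:extc}, respectively. In each case
\[
\mathcal X^2\le C(\Theta+ha)^2\mathcal Y^2+Ch(\Theta+ha)\cE,\qquad \cE\le C\big(\mathcal Y^2+\lambda\mathcal X\mathcal Y+e^{-\eta\lambda}\mathcal X^2\big).
\]
Since $(\Theta+ha)e^{-\eta\lambda}\to0$, it follows that $\mathcal X\le C(\Theta+ha)\mathcal Y$. Multiplying by $h^{-2}$ proves (b), (c), and the first assertion of (a).

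It remains to treat unequal weights. We may assume $s_1+s_2=2$. We use \cite[Theorem 1.3]{cd}, which gives the following. If $V_D\ge0$ is bounded and $V_D'\le-\delta_V(1+r)^{-1}V_D$, then for $\beta>0$ and $\zeta\notin[0,\infty)$ the Dirichlet resolvent $R_D=(-\partial_r^2+V_D-\zeta)^{-1}$ obeys
\begin{equation}\label{e:cd}
\|(1+r)^{-\frac32-\beta}R_D(1+r)^{-\frac12-\beta}\|+|\zeta|^{\frac12}\|(1+r)^{-\frac12-\beta}R_D(1+r)^{-\frac12-\beta}\|\le C(\beta,\delta_V).
\end{equation}

Take $r_0\ge5$ so large that $g_r=F(r)g_Y$ for $r\ge r_0$. There $\sP-q_0$ is the direct sum of the operators $-\partial_r^2+V_j+\sigma_j^2$, where $V_j=\sigma_j^2(1/F-1)+\lambda^2V_L$. By \eqref{e:pinch} and \eqref{e:rate}, we have $V_j'\le-\delta_V(1+r)^{-1}V_j$ with $\delta_V$ independent of $j$ and $h$. Let $\sR_1$ be the Dirichlet resolvent of $\sP-q_0$ on $\{r>r_0\}$ at $z$. Let $\mathbf 1_k$ be the indicator function of $\{2^k\le(1+r)/(1+r_0)<2^{k+1}\}$. With $\rho=2^k(1+r_0)$, the hypothesis of \eqref{e:cd} still holds in the variable $(r-r_0)/\rho$. Hence
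\[
\|\mathbf 1_k\sR_1\mathbf 1_l\|+\|\mathbf 1_l\sR_1\mathbf 1_k\|\le C\rho^22^{(\frac12+\beta)(l-k)},\qquad l\ge k\ge0 .
\]
Take $\beta<\min(s_1,s_2)-1/2$. Schur's test gives $\|(1+r)^{-s_1}\sR_1(1+r)^{-s_2}\|\le C$, uniformly in $r_0$.

Let $\chi(r)$ vanish near $r\le r_0$ and equal $1$ for $r\ge r_0+1$. Since $V_j\ge0$, the derivative of a solution is bounded locally in $L^2$ by $1+|\zeta|^{1/2}$ times the solution, plus the source. So \eqref{e:cd} also gives $\|[\sP,\chi]\sR_1(1+r)^{-s_i}\|\le C$ for $i=1,2$. Because $q_0=O((1+r)^{-2-\delta})$, for $r_0$ large a Neumann series transfers both bounds to the Dirichlet resolvent $\sR_2$ of $\sP$ itself on $\{r>r_0\}$.

Finally, with $\sR=(\sP-z)^{-1}$, we have
\[
\sR\chi=\chi\sR_2-\sR[\sP,\chi]\sR_2 .
\]
Let $\tilde\chi\in C_c^\infty(X)$ equal $1$ on $\{r\le r_0+1\}$. We already know that $\|\tilde\chi\sR\tilde\chi\|\le C(1+ha)$, so the identity gives $\|\tilde\chi\sR(1+r)^{-s_1}\|\le C(1+ha)$. Taking the transpose gives the same bound for $(1+r)^{-s_1}\sR\tilde\chi$. A second use of the identity gives it for $(1+r)^{-s_1}\sR(1+r)^{-s_2}$. This proves \eqref{e:main}.\qed

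\end{document}
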